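\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\Av}{\mathbb{E}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Semi-inducibility of alternating paths and cycles at every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $H$ with red and blue edges, let $I(H,\beta)$ be the largest limiting density of $H$ in red/blue complete graphs of red density $\beta$. Balogh, Lidick\'y, Mubayi, Pfender and Volec determined this function for the alternating path with three edges. We determine it, together with all asymptotically extremal colorings, for every alternating path and every alternating cycle of length $4k+2$. The result for cycles is new even without the density constraint when $k\ge2$, and it solves a problem of Basit, Granet, Horsley, K\"undgen and Staden. These paths and cycles turn out to be the only connected graphs for which the random coloring is optimal at every density. We also give a negative answer to a question of Balogh et al.\ about the alternating $4$-cycle.
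\end{abstract}

\section{Introduction}

The semi-inducibility problem of Basit, Granet, Horsley, K\"undgen and Staden~\cite{BGHKS} asks how many copies of a given red/blue graph $H$ a red/blue complete graph on $n$ vertices can contain. When $H$ is complete, this is the inducibility problem of Pippenger and Golumbic~\cite{PG}. We study the refinement in which the proportion of red pairs in the host graph is prescribed, and we use the notation of Balogh, Lidick\'y, Mubayi, Pfender and Volec~\cite{BLMPV}.

\begin{definition}
Let $H$ be a red/blue graph with $h$ vertices. For a red/blue complete graph $G$, let $(\#H,G)$ count the injections $V(H)\to V(G)$ that preserve the color of every edge of $H$. A sequence $(G_n)$ with $|V(G_n)|=n$ has density $\beta$ if its proportion of red pairs tends to $\beta$. Set
\[
I(H,\beta)=\sup\,\lim_{n\to\infty}\frac{(\#H,G_n)}{n^h}
\qquad\text{and}\qquad
\max(H)=\sup_{\beta\in[0,1]}I(H,\beta),
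\]
where the first supremum is over the sequences of density $\beta$ for which the limit exists.
\end{definition}

A sequence of density $\beta$ is \emph{asymptotically regular} if all but $o(n)$ vertices have red degree $(\beta+o(1))n$. It is \emph{quasirandom} if subtracting $\beta$ from every entry of the red adjacency matrix leaves a matrix of spectral norm $o(n)$; see~\cite{CGW} for equivalent definitions. If $H$ has $r$ red and $b$ blue edges, then random colorings show that
\begin{equation}\label{eq:random}
I(H,\beta)\ge\beta^r(1-\beta)^b.
\end{equation}

A path or cycle is \emph{alternating} if any two incident edges have different colors. For alternating paths $P$, the number $\max(P)$ was found by Basit et al.~\cite{BGHKS} when the length is even, and by Chen, Clemen and Noel~\cite{CCN}, using entropy, when it is odd. Much less is known at a fixed density. Balogh et al.~\cite[Theorem 1.1]{BLMPV} proved that $I(AP_4,\beta)=\beta^2(1-\beta)$ for the red-blue-red path $AP_4$. Subsequent work has treated other graphs on four vertices: Deng and Hou~\cite{DH} found the full profile of a two-colored star, and Deng~\cite{Deng} found $\max(H)$ for the blue-blue-red path. As far as we know, the function $I(P,\beta)$ had not been determined for any alternating path with more than three edges. Our first result determines it for all of them.

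\begin{theorem}\label{thm:paths}
Let $P$ be an alternating path with $r\ge1$ red and $b\ge1$ blue edges. Then
\[
I(P,\beta)=\beta^r(1-\beta)^b\qquad\text{for all }\beta\in[0,1].
\]
A sequence of density $\beta$ attains this value if and only if it is asymptotically regular.
\end{theorem}

The case $(r,b)=(2,1)$ is the theorem of~\cite{BLMPV}, and maximizing over $\beta$ recovers the values of $\max(P)$ from~\cite{BGHKS,CCN}. The proof rests on one eigenvalue inequality (Theorem~\ref{thm:key}): if $\beta\le1/2$ and the vertices are weighted in proportion to their red degrees, then the blue graph has spectral radius at most $1-\beta$.

We turn to the alternating cycle $AC_\ell$ of length $\ell$. Basit et al.\ determined $\max(AC_{4k})$, showed that $\max(AC_{4k+2})\le2^{-4k-1}$, and asked for the true value in the latter case~\cite[Problem 9.1]{BGHKS}. Chen and Noel~\cite{CN} proved $\max(AC_6)=2^{-6}$ with flag algebras; they report that Balogh, Lidick\'y, Mubayi and Pfender did so independently. Chen and Noel also suggested that the answer in general might be $2^{-4k-2}$. We confirm this, and we do so at every density.

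\begin{theorem}\label{thm:cycles}
For every $k\ge1$,
\[
I(AC_{4k+2},\beta)=\beta^{2k+1}(1-\beta)^{2k+1}\qquad\text{for all }\beta\in[0,1].
\]
A sequence of density $\beta$ attains this value if and only if it is quasirandom. In particular, $\max(AC_{4k+2})=2^{-4k-2}$.
\end{theorem}

No other connected graph behaves in this way, apart from a single edge.

\begin{theorem}\label{thm:class}
Let $H$ be a connected red/blue graph with at least one edge. Equality holds in~\eqref{eq:random} for all $\beta\in[0,1]$ if and only if $H$ is an alternating path or an alternating cycle of length $2$ modulo $4$.
\end{theorem}

Our last result concerns $AC_4$. Balogh et al.~\cite[Theorem 1.3]{BLMPV} showed that $k$ disjoint red cliques of equal size are optimal when $\beta=1/k$. For the remaining $\beta<1/2$, they asked~\cite[Question 1]{BLMPV} whether it is optimal to split the vertex set into $\lceil1/\beta\rceil$ red cliques, all of the same size except for one smaller clique.

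\begin{theorem}\label{thm:C4}
If $0<\beta<1/2$ and $1/\beta$ is not an integer, then this construction does not attain $I(AC_4,\beta)$.
\end{theorem}

We have not determined $I(AC_4,\beta)$. The better constructions are recursive: one removes a red clique, or a blue clique once blue is the sparser color, and continues on the remaining vertices. This suggests the following question, in which the left side is always at least the right side by~\eqref{eq:union} below.

\begin{question}
Given $0<\beta\le1/2$, is there always an $a>0$ with $0\le\beta-a^2\le(1-a)^2$ and
\[
I(AC_4,\beta)=2a^2(\beta-a^2)+(1-a)^4\,I\Big(AC_4,\frac{\beta-a^2}{(1-a)^2}\Big)\,?
\]
\end{question}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
Graph $H$ & $I(H,\beta)$ & Extremal sequences & Reference\\ \hline\hline
alternating path & $\beta^r(1-\beta)^b$ for all $\beta$ & regular & Theorem~\ref{thm:paths}\\ \hline
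$AC_{4k+2}$ & $(\beta(1-\beta))^{2k+1}$ for all $\beta$ & quasirandom & Theorem~\ref{thm:cycles}\\ \hline
other connected $H$ & $>\beta^r(1-\beta)^b$ for some $\beta$ & -- & Theorem~\ref{thm:class}\\ \hline
\end{tabular}
\caption{The main results. Here $H$ has $r$ red and $b$ blue edges, with $r+b\ge2$.}
\label{tab:summary}
\end{table}

Table~\ref{tab:summary} collects the main results. Section~\ref{sec:paths} contains the eigenvalue inequality and the proof of Theorem~\ref{thm:paths}. Theorem~\ref{thm:cycles} is proved in Section~\ref{sec:cycles}, Theorem~\ref{thm:class} in Section~\ref{sec:class}, and Theorem~\ref{thm:C4} in Section~\ref{sec:C4}. The standard facts about matrices that we use can be found in~\cite{HJ}.

\section{Alternating paths}\label{sec:paths}

We encode a coloring of the pairs of an $n$-element set $V$ by a symmetric function $W:V\times V\to\{0,1\}$ that equals $1$ on the red pairs. The diagonal may be colored arbitrarily, so the setting is symmetric in the two colors. Let $t(H,W)$ be the probability that a uniformly random map $V(H)\to V$ preserves the colors of all edges. This differs from $(\#H,G)/n^h$ by $O(1/n)$.

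We write $\Av$ for uniform averages over $V$, and put $\ip fg=\Av fg$ and $\|f\|^2=\ip ff$. Define
\[
Jf=(\Av f)\one,\qquad Rf(x)=\Av_yW(x,y)f(y),\qquad B=J-R,
\]
and let
\[
d=R\one,\qquad\beta=\Av d,\qquad\alpha=1-\beta.
\]
Thus $d$ is the normalized red degree. Theorems~\ref{thm:paths} and~\ref{thm:cycles} are trivial at densities $0$ and $1$, and they are invariant under exchanging the colors. Therefore, \emph{in this section and the next we assume that $0<\beta\le1/2$}. For a sequence of density $1/2$ this can be arranged by recoloring $o(n^2)$ pairs.

Let $V_+=\{x:d(x)>0\}$, and give $V_+$ the probability measure $\pi(x)=d(x)/(\beta n)$, with inner product $\ip\cdot\cdot_\pi$ and norm $\|\cdot\|_\pi$. Functions on $V_+$ are extended to $V$ by zero. On $L^2(V_+,\pi)$ we consider the self-adjoint operators
\[
K\phi=\frac{R\phi}{d}
\qquad\text{and}\qquad
Q\phi(x)=\sum_{y\in V_+}(1-W(x,y))\phi(y)\pi(y)=\frac{B(d\phi)(x)}{\beta}.
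\]
The first is the transition operator of the random walk on the red graph, so $K\one=\one$ and $\|K\|=1$. For every $\psi$, the function $R\psi$ vanishes outside $V_+$ and depends only on the values of $\psi$ on $V_+$. Hence
\begin{equation}\label{eq:conj}
RB(d\phi)=\beta\,d\cdot KQ\phi.
\end{equation}
We use $\Ex$ for expectations of random variables. If $(X,Y)$ is a uniformly random ordered red pair, then both $X$ and $Y$ have distribution $\pi$, and
\begin{equation}\label{eq:recip}
\Ex\frac1{d(X)}=\frac{|V_+|}{\beta n}\le\frac1\beta.
\end{equation}

\subsection{An eigenvalue inequality}

Our aim is to show that $\|Q\|\le\alpha$. The first lemma handles small $\beta$. For $\phi=\one$ it is the lower bound on the number of $3$-edge walks used in~\cite[Lemma 2.1]{BLMPV}, where it is credited to Nikiforov.

\begin{lemma}\label{lem:holder}
Let $\phi\ge0$ satisfy $\ip\phi\one_\pi=1$, and write $\|\phi\|_\pi^2=1+\sigma$. Then
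\[
\ip\phi{Q\phi}_\pi\le\alpha+\Big(\beta+\frac14\Big)\sigma.
\]
\end{lemma}

\begin{proof}
For $x,y\in V_+$ put $s=(\phi(x)+\phi(y))/2$ and $u=(\phi(x)-\phi(y))/2$, and let
\[
F(x,y)=\phi(x)\phi(y)+\frac{u^2}2=s^2-\frac{u^2}2\ge0.
\]
Since $|u|\le s$, we have $F\cdot(s^2+u^2)=s^4+u^2(s^2-u^2)/2\ge s^4$. Evaluate these functions at a random red pair $(X,Y)$. Then $\Ex s=1$ and $\Ex(s^2+u^2)=1+\sigma$, and H\"older's inequality with four factors gives
\[
\Ex\big[d(X)d(Y)F\big]\cdot\Ex\frac1{d(X)}\cdot\Ex\frac1{d(Y)}\cdot\Ex(s^2+u^2)\ge(\Ex s)^4=1.
\]
By~\eqref{eq:recip},
\[
\sum_{x,y}W(x,y)F(x,y)\pi(x)\pi(y)=\frac1\beta\,\Ex\big[d(X)d(Y)F\big]\ge\frac\beta{1+\sigma}\ge\beta(1-\sigma).
\]
The sum of $(u^2/2)\pi(x)\pi(y)$ over \emph{all} pairs is $\sigma/4$. Therefore
\[
1-\ip\phi{Q\phi}_\pi=\sum_{x,y}W(x,y)\phi(x)\phi(y)\pi(x)\pi(y)\ge\beta(1-\sigma)-\frac\sigma4.\qedhere
\]
\end{proof}

For $\beta$ close to $1/2$ we use an inequality about triples of vertices.

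\begin{lemma}\label{lem:triples}
Let $g:V\to\mathbb R$ satisfy $\Av g=0$, and put
\[
L=\|g\|^2-\Av\,dg^2+\ip g{Rg},\qquad N=\beta\|g\|^2+\ip g{Rg}.
\]
Then $L\ge0$ and $L+N\ge0$.
\end{lemma}

\begin{proof}
Write $g_x=g(x)$. Expanding and using $\Av g=0$, we find
\[
L=\tfrac12\,\Av_{x,y}(1-W(x,y))(g_x-g_y)^2,\qquad
N=\Av_{x,y,z}W(x,y)(g_z-g_x)(g_z-g_y).
\]
In particular $L\ge0$. Moreover, $L+N$ is the average of
\[
T(x,y,z)=W(x,y)(g_z-g_x)(g_z-g_y)+\tfrac12(1-W(x,y))(g_x-g_y)^2.
\]
It suffices to check that $T(x,y,z)+T(y,z,x)+T(z,x,y)\ge0$ for every triple. If the three pairs have the same color, this sum is $\frac12\big((g_x-g_y)^2+(g_y-g_z)^2+(g_z-g_x)^2\big)$. If $xy$ is the only red pair, it is $\frac12(2g_z-g_x-g_y)^2$. If $xy$ is the only blue pair, it is $\frac32(g_x-g_y)^2$. The other cases are symmetric.
\end{proof}

\begin{theorem}\label{thm:key}
If $0<\beta\le1/2$, then $\|Q\|\le1-\beta$.
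\end{theorem}

\begin{proof}
By the Perron--Frobenius theorem, $\|Q\|$ is an eigenvalue of $Q$ with an eigenvector $\phi\ge0$. Normalize it so that $\ip\phi\one_\pi=1$, and write $\|\phi\|^2_\pi=1+\sigma$. We must show that $\ip\phi{Q\phi}_\pi\le\alpha(1+\sigma)$. If $\beta\le3/8$, then $\beta+1/4\le\alpha$, and Lemma~\ref{lem:holder} applies.

Suppose that $3/8<\beta\le1/2$. Let $g=d\phi-\beta$, so that $\Av g=0$. Then
\[
\beta^2\ip\phi{Q\phi}_\pi=\ip{\beta+g}{B(\beta+g)}=\alpha\beta^2-2\beta\ip dg-\ip g{Rg}.
\]
Since $\Av\,d(\phi-1)^2=\beta\sigma$ and $\Av\,d(\phi-1)g=\|g\|^2-\ip dg$, we also have
\[
0\le\frac\beta\alpha\,\Av\,d\big(\alpha(\phi-1)-g\big)^2=\alpha\beta^2\sigma-2\beta\|g\|^2+2\beta\ip dg+\frac\beta\alpha\,\Av\,dg^2.
\]
Combining the two displays, we obtain
\begin{align*}
\alpha\beta^2\big(\alpha(1+\sigma)-\ip\phi{Q\phi}_\pi\big)
&\ge2\alpha\beta\|g\|^2-\beta\,\Av\,dg^2+\alpha\ip g{Rg}\\
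&=(3\beta-1)L+(1-2\beta)(L+N).
\end{align*}
This is nonnegative by Lemma~\ref{lem:triples}.
\end{proof}

To treat equality, and later the cycles, we measure irregularity by
\[
\xi:=\alpha-\ip\one{Q\one}_\pi.
\]

\begin{lemma}\label{lem:basic}
Every eigenvalue of $Q$ is at least $-1/2$. Moreover, for a random red pair $(X,Y)$,
\[
\beta+\xi=\frac1\beta\,\Ex\big[d(X)d(Y)\big]\qquad\text{and}\qquad\xi\ge\frac{(\Av|d-\beta|)^2}{\beta}.
\]
\end{lemma}

\begin{proof}
Splitting $\psi=\psi_+-\psi_-$ into its positive and negative parts gives
\[
\ip\psi{Q\psi}_\pi\ge-2\ip{\psi_+}\one_\pi\ip{\psi_-}\one_\pi\ge-\tfrac12\ip{|\psi|}\one_\pi^2\ge-\tfrac12\|\psi\|_\pi^2.
\]
Both sides of the stated identity equal $\sum W(x,y)\pi(x)\pi(y)$. Finally, $D=\Ex\log(d(X)/\beta)$ is the relative entropy of $\pi$ with respect to the uniform measure, so $2D\ge(\Av|d-\beta|/\beta)^2$ by Pinsker's inequality. By Jensen's inequality, $\beta+\xi\ge\beta e^{2D}\ge\beta(1+2D)$.
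\end{proof}

\subsection{Density of alternating paths}

\noindent{\bf Proof of Theorem~\ref{thm:paths}.}
Assign a function $u_i$ on $V_+$ to each of the two ends of $P$: let $u_i=\one$ if the edge at that end is red, and $u_i=1-d$ if it is blue. By~\eqref{eq:conj},
\begin{equation}\label{eq:path}
t(P,W)=\ip{u_1}{(RB)^{r-1}Ru_2}=\beta^r\ip{u_1}{(KQ)^{r-1}Ku_2}_\pi.
\end{equation}
Expanding the cubic $d(1-d)^2$ around $\beta$ gives
\begin{equation}\label{eq:end}
\beta\|1-d\|_\pi^2=\Av\,d(1-d)^2=\beta\alpha^2-\Av(d-\beta)^2(2\alpha-d).
\end{equation}
As $2\alpha\ge1$, it follows that $\|1-d\|_\pi\le\alpha$; this is also~\cite[Proposition 3.3]{BLMPV}. Exactly $r-1$ blue edges of $P$ are not end edges. Hence Theorem~\ref{thm:key} yields
\begin{equation}\label{eq:pathbound}
t(P,W)\le\beta^r\alpha^{r-1}\|u_1\|_\pi\|u_2\|_\pi\le\beta^r\alpha^b.
\end{equation}
In an asymptotically regular sequence, embedding $P$ one vertex at a time shows that $t(P,W)=\beta^r\alpha^b+o(1)$. This proves the formula for $I(P,\beta)$.

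Now consider a sequence of density $\beta_0\in(0,1/2]$ for which~\eqref{eq:pathbound} is tight up to $o(1)$. If $\beta_0=1/2$, we may exchange the colors, so in that case we assume that $P$ has a blue end edge.

If $P$ has a blue end edge, then $\|1-d\|_\pi=\alpha-o(1)$. Keeping only the vertices with $d\le\beta$ in the last term of~\eqref{eq:end}, we get $\Av(\beta-d)_+^2=o(1)$. Hence $\Av|d-\beta|=2\Av(\beta-d)_+=o(1)$.

If both end edges are red, then $r\ge2$ and $\beta_0<1/2$. Now~\eqref{eq:path} gives $t(P,W)\le\beta^r\alpha^{r-2}\|Q\one\|_\pi$, so $\|Q\one\|_\pi=\alpha-o(1)$. The spectrum of $Q$ lies in $[-1/2,\alpha]$, and $\alpha$ is bounded away from $1/2$. So in the eigenvector expansion of $\one$, all but $o(1)$ of the weight is on eigenvalues $\alpha-o(1)$. Thus $\xi=o(1)$, and the sequence is asymptotically regular by Lemma~\ref{lem:basic}.\qed

\section{Alternating cycles of length $4k+2$}\label{sec:cycles}

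Throughout this section $m=2k+1\ge3$ and $\lambda=\alpha\beta$. We have
\[
t(AC_{2m},W)=\tr\,(RB)^m,
\]
and we shall show that this is at most $\lambda^m$. As in the work of Grzesik, Kr\'al', Lov\'asz and Volec~\cite{GKLV} on cycles in tournaments, we bound the trace by locating the complex eigenvalues of a nonnegative matrix. If the coloring is regular, then one eigenvalue of $RB$ is $\lambda$ and all others are real and nonpositive, so the bound is immediate. In general the other eigenvalues can make a positive contribution, and we must offset it by a loss in the largest one. We do this separately for $\lambda\ge1/8$ and for $\lambda<1/8$.

\subsection{Densities with $\beta(1-\beta)\ge1/8$}

\begin{lemma}\label{lem:nuclear}
If $\lambda\ge1/8$, then the eigenvalues $z_j$ of $RB$ satisfy $\sum_j|z_j|\le2\lambda-\Av(d-\beta)^4$.
\end{lemma}

\begin{proof}
Let $w_y=W(\cdot,y)$, so that $RB\psi=\Av_y\,w_y\ip{1-w_y}\psi$. Let $S$ be the self-adjoint operator that multiplies constant functions by $\sqrt{\alpha/\beta}$ and fixes all functions of mean zero. Then $SRBS^{-1}$ is the average over $y$ of the operators $\psi\mapsto Sw_y\ip{S^{-1}(1-w_y)}\psi$. The sum of the moduli of the eigenvalues of a matrix is at most its trace norm, so
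\[
\sum_j|z_j|\le\Av_y\,\Phi(y),\qquad\text{where }\Phi(y)=\|Sw_y\|\cdot\|S^{-1}(1-w_y)\|.
\]
Fix $y$ and write $d=d(y)$, $f=d-\beta$ and $\ell=d(1-d)+f^2=\lambda+(1-2\beta)f$. Note that $0<\ell\le1$. We have
\[
\|Sw_y\|^2=\frac\alpha\beta d^2+d(1-d)=\frac d\beta(\lambda+\ell),\qquad
\|S^{-1}(1-w_y)\|^2=\frac\beta\alpha(1-d)^2+d(1-d)=\frac{1-d}\alpha(\lambda+\ell).
\]
Since $(\lambda+\ell)^2=4\lambda\ell+(1-4\lambda)f^2$, it follows that
\[
\lambda\Phi^2=(\ell-f^2)(\lambda+\ell)^2=4\lambda(\ell^2-f^4)-(8\lambda-1)f^2(\ell-f^2)\le4\lambda(\ell^2-f^4).
\]
Hence $\Phi\le2\ell-f^4/\ell\le2\ell-f^4$. The average of $\ell$ over $y$ is $\lambda$, which completes the proof.
\end{proof}

\begin{lemma}\label{lem:powers}
Let $M$ be a square matrix with nonnegative entries and trace zero, whose eigenvalues satisfy $\sum_j|z_j|\le2c$. Then $\tr M^m\le c^m$ for every odd $m\ge3$.
\end{lemma}

\begin{proof}
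We may assume that $c=1$. By the Perron--Frobenius theorem the spectral radius $\rho$ is an eigenvalue, say $z_1=\rho$. Since $\tr M^m\le2\rho^{m-1}$, we may also assume that $\rho^{m-1}\ge1/2$. As the trace is zero,
\begin{equation}\label{eq:budget}
\sum_{j\ge2}\big(|z_j|+\re z_j\big)\le2(1-\rho).
\end{equation}
In particular $\rho\le1$. Put $\tau=1-\rho/2$, and let $j\ge2$. If $z_j$ is not real, then $\bar z_j$ is another eigenvalue, so $|z_j|\le\tau$. If $z_j$ is positive, then $z_j\le1-\rho\le\tau$ by~\eqref{eq:budget}. In the remaining case $z_j^m\le0$.

Set $\kappa_3=5/2$ and $\kappa_m=m^2/2$ for $m\ge5$. We claim that
\[
-\cos m\vartheta\le\kappa_m(1-\cos\vartheta)\qquad\text{for all }\vartheta.
\]
For $m\ge5$ this follows from $-\cos m\vartheta\le\sin^2(m\vartheta/2)\le m^2\sin^2(\vartheta/2)$. For $m=3$ it says that $8x^3-11x+5\ge0$ on $[-1,1]$, and the minimum there is $5-\frac{22}3\sqrt{11/24}>0$.

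Writing $z_j=-|z_j|e^{i\vartheta}$, we conclude that $\re z_j^m\le\kappa_m\tau^{m-1}(|z_j|+\re z_j)$ for all $j\ge2$. By~\eqref{eq:budget},
\[
\tr M^m\le\rho^m+2\kappa_m\tau^{m-1}(1-\rho).
\]
On the other hand, the AM--GM inequality gives
\[
1-\rho^m=(1-\rho)\sum_{i=0}^{m-1}\rho^i\ge(1-\rho)\,m\rho^{(m-1)/2}\ge(1-\rho)\frac m{\sqrt2}.
\]
It remains to check that $2\kappa_m\tau^{m-1}\le m/\sqrt2$. If $m=3$, then $\rho>0.7$, so $\tau<0.65$ and $5\tau^2<2.12<3/\sqrt2$. If $m\ge5$, then $\rho>0.8$, so $\tau<0.6$ and $m\tau^{m-1}\le5\cdot0.6^4<1/\sqrt2$.
\end{proof}

Since $\tr RB=\Av_{x,y}W(x,y)(1-W(x,y))=0$, the two lemmas give the following.

\begin{proposition}\label{prop:dense}
If $\lambda\ge1/8$, then $t(AC_{2m},W)\le\big(\lambda-\frac12\Av(d-\beta)^4\big)^m$.
\end{proposition}

\subsection{Densities with $\beta(1-\beta)<1/8$}

In this range $\beta<0.147$ and $\alpha>0.853$. Let $\theta=\|Q\|$, and let $M$ be the matrix of $KQ$ in the orthonormal basis $\{\one_x/\sqrt{\pi(x)}:x\in V_+\}$. It has nonnegative entries, and $\tr\,(RB)^m=\beta^m\tr M^m$ by~\eqref{eq:conj}. In the same basis $Q$ has entries $(1-W(x,y))\sqrt{\pi(x)\pi(y)}$. Since $\|K\|=1$, the spectral and Frobenius norms of $M$ satisfy
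\begin{equation}\label{eq:norms}
\|M\|\le\theta,\qquad\|M\|_F^2\le\|Q\|_F^2=\alpha-\xi.
\end{equation}
We first strengthen Theorem~\ref{thm:key}.

\begin{lemma}\label{lem:gap}
If $\beta\le3/20$, then $\theta\le\alpha-\xi/4$.
\end{lemma}

\begin{proof}
Let $\phi$ and $\sigma$ be as in the proof of Theorem~\ref{thm:key}, and put $\omega=\sigma/(1+\sigma)$. Lemma~\ref{lem:holder} gives $\alpha-\theta\ge(\frac34-2\beta)\omega$. The projection of $\one$ onto $\phi$ has squared norm $1-\omega$, and all eigenvalues of $Q$ are at least $-1/2$. So $\alpha-\xi=\ip\one{Q\one}_\pi\ge\theta(1-\omega)-\omega/2$, and therefore
\[
\xi-(\alpha-\theta)\le\Big(\theta+\frac12\Big)\omega\le\Big(\frac32-\beta\Big)\omega\le3\Big(\frac34-2\beta\Big)\omega\le3(\alpha-\theta).\qedhere
\]
\end{proof}

Next we show that $M$ is close to a symmetric matrix with the spectral behavior of the regular case.

\begin{lemma}\label{lem:split}
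We can write $M=M_0+\Delta$, where $M_0$ is real symmetric with at most one positive eigenvalue, and $\|\Delta\|_F^2\le\xi$.
\end{lemma}

\begin{proof}
Write $d_x=d(x)$ and $c_{xy}=\Av_zW(x,z)W(z,y)$. From the definitions of $K$ and $Q$,
\[
M_{xy}=\sqrt{\pi(x)\pi(y)}\Big(1-\frac{c_{xy}}{d_x}\Big)=\sqrt{\pi(x)\pi(y)}-\frac{c_{xy}}{\beta n}\sqrt{\frac{d_y}{d_x}}.
\]
Let $(M_0)_{xy}=\sqrt{\pi(x)\pi(y)}-c_{xy}/(\beta n)$. This is a matrix of rank one minus a Gram matrix, so it has at most one positive eigenvalue. For $\Delta=M-M_0$, averaging the terms $(x,y)$ and $(y,x)$ gives
\[
\|\Delta\|_F^2=\frac1{\beta^2n^2}\sum_{x,y\in V_+}c_{xy}^2\big(\sqrt{d_x}-\sqrt{d_y}\big)^2\,\frac{d_x+d_y}{2d_xd_y}.
\]
Suppose that $d_x\ge d_y$. Then $c_{xy}\le d_y$ and $(d_x+d_y)^2\le d_x(\sqrt{d_x}+\sqrt{d_y})^2$, so the summand is at most
\[
c_{xy}\,\frac{(d_x-d_y)^2}{2(d_x+d_y)}=c_{xy}\Big(\frac{d_x+d_y}2-h_{xy}\Big),\qquad\text{where }h_{xy}=\frac{2d_xd_y}{d_x+d_y}.
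\]
By symmetry this bound holds for all pairs.

Choose $Z$ according to $\pi$, and let $X$ and $Y$ be independent uniformly random red neighbors of $Z$. The triple $(X,Z,Y)$ equals $(x,z,y)$ with probability $W(x,z)W(z,y)/(\beta n^3d_z)$, and both $(Z,X)$ and $(Z,Y)$ are uniformly random red pairs. Using Lemma~\ref{lem:basic}, we get
\[
\|\Delta\|_F^2\le\frac1\beta\,\Ex\Big[d_Z\Big(\frac{d_X+d_Y}2-h_{XY}\Big)\Big]=\beta+\xi-\frac1\beta\,\Ex[d_Zh_{XY}].
\]
By H\"older's inequality, $\Ex[d_Zh_{XY}]\cdot\Ex[1/d_Z]\cdot\Ex[1/h_{XY}]\ge1$. Since $1/h_{xy}=(1/d_x+1/d_y)/2$, each of the last two factors is at most $1/\beta$ by~\eqref{eq:recip}. Hence $\Ex[d_Zh_{XY}]\ge\beta^2$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:sparse}
There is a constant $c_m>0$, depending only on $m$, such that if $\lambda<1/8$, then
\[
t(AC_{2m},W)\le\beta^m\big(\alpha^m-c_m\min\{\xi,\beta\}\big).
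\]
\end{proposition}

\begin{proof}
Let $z_j=x_j+iy_j$ be the eigenvalues of $M$, and let $\rho\le\theta$ be its spectral radius, which is one of them. By Schur's inequality and~\eqref{eq:norms}, we have $\sum_j|z_j|^2\le\alpha-\xi$. Hence $\tr M^m\le\rho^{m-2}(\alpha-\xi)$, and this settles two cases.
\begin{itemize}
\item If $\xi\ge\lambda$, then $\alpha-\xi\le\alpha^2$, so $\tr M^m\le\alpha^{m-1}(\alpha-\xi/4)$ by Lemma~\ref{lem:gap}.
\item If $m\ge5$ and $\rho^2\le\alpha^3$, then $\tr M^m\le\alpha^{m+1/2}\le\alpha^m(1-\beta/2)$.
\end{itemize}
So assume that $\xi<\lambda<1/8$, and that $\rho^2>\alpha^3$ if $m\ge5$.

Split the matrix $\Delta$ of Lemma~\ref{lem:split} into its symmetric part $\Delta_1$ and its skew-symmetric part $\Delta_2$. Put $\xi_i=\|\Delta_i\|_F^2$, so that $\xi_1+\xi_2\le\xi$. By Schur triangularization, there is an orthonormal basis of complex vectors $v_j$ with $z_j=v_j^*Mv_j$. Then
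\[
x_j=v_j^*(M_0+\Delta_1)v_j\qquad\text{and}\qquad iy_j=v_j^*\Delta_2v_j.
\]
The second equation shows that
\begin{equation}\label{eq:imag}
\sum_jy_j^2\le\xi_2.
\end{equation}
Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $M_0+\Delta_1=(M+M^{\mathsf T})/2$. We have $\mu_1\le\|M\|\le\theta$. Since $M_0$ has at most one positive eigenvalue, Weyl's inequality shows that $\mu_{j+1}$ is at most the $j$th largest eigenvalue of $\Delta_1$. By the first equation, the vector $(x_j)$ is the image of $(\mu_j)$ under a doubly stochastic matrix. The convexity of $x\mapsto x_+^m$ now gives
\begin{equation}\label{eq:real}
\sum_j(x_j)_+^m\le\sum_j(\mu_j)_+^m\le\theta^m+\xi_1^{m/2}\le\theta^m+8^{1-m/2}\xi_1.
\end{equation}

Set $a_3=1/2$ and $a_m=\binom m28^{1-m/2}$ for $m\ge5$. We claim that
\begin{equation}\label{eq:pointwise}
\re z_j^m\le(x_j)_+^m+a_my_j^2\qquad\text{for all }j.
\end{equation}
This is clear for real $z_j$. Otherwise $\bar z_j$ is another eigenvalue. If $m=3$, then~\eqref{eq:imag} gives $2y_j^2\le1/8$, so $|y_j|\le1/4$. Using $3|x|y^2\le|x|^3+2|y|^3$ when $x_j<0$, we get
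\[
\re z_j^3=x_j^3-3x_jy_j^2\le(x_j)_+^3+2|y_j|^3\le(x_j)_+^3+y_j^2/2.
\]
If $m\ge5$, then $2|z_j|^2\le\alpha-\rho^2\le\alpha-\alpha^3\le2\lambda$, so $|z_j|^2\le1/8$. The function $y\mapsto\re(x_j+iy)^m$ has derivative zero at $y=0$, and its second derivative is at most $m(m-1)|z_j|^{m-2}$ for $|y|\le|y_j|$. So~\eqref{eq:pointwise} follows from Taylor's theorem.

As $a_m\ge8^{1-m/2}$, inequalities~\eqref{eq:imag}, \eqref{eq:real} and~\eqref{eq:pointwise} yield $\tr M^m\le\theta^m+a_m\xi$. By Lemma~\ref{lem:gap} and $\alpha-\xi/4>0.82$, we obtain
\[
\tr M^m\le\Big(\alpha-\frac\xi4\Big)^m+a_m\xi\le\alpha^m-\Big(\frac m4\cdot0.82^{m-1}-a_m\Big)\xi.
\]
It remains to see that the coefficient in parentheses is positive. For $m=3$ it is $0.5043-0.5$. For $m\ge5$ we need $2(m-1)8^{1-m/2}<0.82^{m-1}$. At $m=5$ the left side is less than $0.36$ and the right side is more than $0.45$. Increasing $m$ by $2$ multiplies the left side by at most $3/16$ and the right side by more than $2/3$.
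\end{proof}

\bigskip
\noindent{\bf Proof of Theorem~\ref{thm:cycles}.}
Propositions~\ref{prop:dense} and~\ref{prop:sparse} show that $t(AC_{2m},W)\le\lambda^m$ for every $W$. With~\eqref{eq:random}, this gives the values of $I(AC_{2m},\beta)$ and $\max(AC_{2m})$.

Consider a sequence whose density lies in $(0,1/2]$. If it attains the bound, then the two propositions and Lemma~\ref{lem:basic} show that it is asymptotically regular. Quasirandom sequences are asymptotically regular as well. So it suffices to characterize equality among asymptotically regular sequences.

Put $A=R-\beta J$, so that $R=\beta J+A$ and $B=\alpha J-A$. The operators $AJ$ and $JA$ have rank at most one and norm $\|d-\beta\|=o(1)$. In the expansion of $(RB)^m$, every term that involves both $A$ and $J$ therefore has trace $o(1)$. As $m$ is odd,
\[
\tr\,(RB)^m=\lambda^m-\tr A^{2m}+o(1).
\]
Since $A$ is self-adjoint and $\tr A^2\le1$, we have $\|A\|^{2m}\le\tr A^{2m}\le\|A\|^{2m-2}$. Hence the bound is attained exactly when $\|A\|=o(1)$, that is, when the sequence is quasirandom.\qed

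\section{General connected graphs}\label{sec:class}

\noindent{\bf Proof of Theorem~\ref{thm:class}.}
The condition is sufficient by Theorems~\ref{thm:paths} and~\ref{thm:cycles}, the case of a single edge being trivial. Conversely, let $H$ be connected with $r$ red and $b$ blue edges, and suppose that equality holds in~\eqref{eq:random} for all $\beta$.

Assume that two red edges of $H$ share a vertex. Then the red edges cover at most $2r-1$ vertices. For $0<\beta<1/4$, fix a set $U$ of $\lfloor n/2\rfloor$ vertices, color each pair inside $U$ red independently with probability $4\beta$, and color all remaining pairs blue. This gives a sequence of density $\beta$. Counting the maps that send the endpoints of all red edges into $U$, we get
\[
I(H,\beta)\ge2^{-(2r-1)}(4\beta)^r(1-4\beta)^b=2\beta^r(1-4\beta)^b.
\]
For small $\beta$ this exceeds $\beta^r(1-\beta)^b$, a contradiction. So the red edges form a matching, and by symmetry so do the blue edges. Hence $H$ is an alternating path or an alternating cycle.

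Finally, for two disjoint red cliques of equal size, the nonzero eigenvalues of $RB$ are $1/4$ and $-1/4$. So $I(AC_{4k},1/2)\ge2\cdot2^{-4k}$, as was observed in~\cite{BGHKS}. This excludes the cycles of length divisible by $4$.\qed

\section{Alternating $C_4$}\label{sec:C4}

Suppose that $V$ is partitioned into sets $U_i$, and that all pairs between different sets are blue. Let $|U_i|=v_in$, let $U_i$ contain $e_in^2$ ordered red pairs, and let $W_i$ be the coloring induced on $U_i$. The two red edges of a copy of $AC_4$ lie either in different sets or in the same set, so
\begin{equation}\label{eq:union}
t(AC_4,W)=\sum_{i\ne j}e_ie_j+\sum_iv_i^4\,t(AC_4,W_i).
\end{equation}
In particular, disjoint red cliques of relative sizes $p_i$ give the value $(\sum p_i^2)^2-\sum p_i^4$. The same holds for disjoint blue cliques, since $AC_4$ is invariant under exchanging the colors.

\bigskip
\noindent{\bf Proof of Theorem~\ref{thm:C4}.}
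Let $k=\lceil1/\beta\rceil$. The construction has $k-1$ red cliques of relative size $a$ and one of relative size $s=1-(k-1)a\le a$. Since $\beta$ is neither $1/(k-1)$ nor $1/k$, we have $0<s<a$. Let $U$ be the union of the small clique and one large clique, and put $x=s/(a+s)$. The coloring induced on $U$ has blue density $\gamma=2x(1-x)\in(0,1/2)$, and its $AC_4$-density is $2x^2(1-x)^2=\gamma^2/2$.

We recolor $U$ without changing its density. Let $j=\lceil1/\gamma\rceil\ge3$, so that $1/j\le\gamma<1/(j-1)$. By continuity, there are numbers $p_1=\dots=p_{j-1}\ge p_j>0$ with $\sum p_i=1$ and $\sum p_i^2=\gamma$. Split $U$ into \emph{blue} cliques of relative sizes $p_1,\dots,p_j$, and color the other pairs inside $U$ red. As $j\ge3$ and $p_j>0$, every $p_i^2$ is less than $\gamma/2$. So the new $AC_4$-density on $U$ is
\[
\gamma^2-\sum_ip_i^4>\gamma^2-\frac\gamma2\sum_ip_i^2=\frac{\gamma^2}2.
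\]
Apply~\eqref{eq:union} to the partition $\{U,V\setminus U\}$. In the limit, the recoloring strictly increases the term $v_i^4\,t(AC_4,W_i)$ that belongs to $U$, and it leaves the other terms and the red density unchanged.\qed

\bigskip
For example, let $\beta=2/5$, where three cliques give $0.08566\ldots$. Let the red graph instead be the disjoint union of a clique on $2n/5$ vertices and a complete tripartite graph with parts of size $n/5$. This coloring is asymptotically regular, and~\eqref{eq:union} gives
\[
I\Big(AC_4,\frac25\Big)\ge2\cdot\frac4{25}\cdot\frac6{25}+\Big(\frac35\Big)^4\cdot\frac2{27}=\frac{54}{625}=0.0864.
\]
This value is consistent with the seven-vertex flag algebra bound plotted in~\cite[Section 4]{BLMPV}. It exceeds two other numerical upper bounds reported there, namely $0.08594\ldots$ in general and $0.08409\ldots$ for regular colorings, so those two figures cannot be correct as stated.

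\end{document}
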